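\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{inner}{Theorem}
\newenvironment{named}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}

\title{Computing high-frequency Helmholtz solution operators in almost linear time per entry count, with arbitrary trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

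\begin{document}
\maketitle

\begin{abstract}
For most wavenumbers $k$, the $hp$-finite-element method discretises the Helmholtz equation with $O(k^d)$ unknowns, however strong the trapping. We prove a result of the same kind about the number of \emph{operations}. Consider scattering in $\R^d$ by Lipschitz obstacles and piecewise-smooth media. For all $k$ outside a set of density zero, the whole scattering matrix can be computed to accuracy $k^{-M}$ in $O(k^{2(d-1)+\delta})$ operations, for any $M,\delta>0$, once the near-field matrix elements are given. Up to $k^\delta$, this is the number of entries. In three dimensions the cost is $k^{4+\delta}$, compared with $k^6$ for nested dissection.

The proof rests on a new result in linear algebra: a sparse $n\times n$ matrix can be inverted in $n^2$ operations, up to logarithms, provided its \emph{average} condition number is bounded. Fast matrix multiplication is not used. We then construct, from Gaussian-beam-type functions, a sparse discretisation with $k^{d-1+\delta}$ unknowns whose average condition number is $O(k^\delta)$ at most frequencies.
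\end{abstract}

\section{Introduction}

\subsection{Context: from the number of unknowns to the number of operations}\label{s:context}

Melenk and Sauter \cite{MS10,MS11} proved that the $hp$-FEM for the constant-coefficient Helmholtz equation is quasioptimal with $O(k^d)$ unknowns. Their argument splits the solution into high and low frequencies. Galkowski, Lafontaine, Spence and Wunsch \cite{GLSW} used functional calculus to obtain such a splitting for general black-box scatterers, and further classes of problems are treated in \cite{BCM,GMS}. The only hypothesis on wave propagation in these results is a polynomial bound on the solution operator. By \cite{LSW}, this bound holds at most frequencies whatever the trapping.

The size of the discrete problem is thus well understood. The work needed to solve it is not; see \cite[\S1]{GS}. The complete answer to a scattering problem at one frequency is the scattering matrix, which has of the order of $k^{d-1}$ significant rows and columns. The available ways of computing it are the following.
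\begin{itemize}
\item \emph{Elimination.} Nested dissection \cite{Ge} and dense boundary-element solvers cost $k^{3(d-1)}$. Fast matrix multiplication gives $k^{\omega(d-1)+o(1)}$, where $\omega$ is not known to equal $2$.
\item \emph{Iteration.} Each incident wave costs at least $k^{d-1}$ per iteration, and under trapping the number of iterations is observed to grow as a power of $k$ \cite{MGSS}.
\item \emph{Compression.} Low-rank formats are limited by the rank bounds of \cite{EZ}. Butterfly solvers \cite{GLHM,LGCL} perform very well in experiments, but their complexity estimates depend on rank bounds that have not been proved for general scatterers.
\item \emph{Block Krylov inversion.} Over finite fields, a sparse $n\times n$ matrix can be inverted in about $n^{2.5}$ operations with classical multiplication, and $O(n^{2.22})$ with fast multiplication \cite{EGGSV,CK}.
\end{itemize}
This paper reaches the exponent $2(d-1)$, at most frequencies and with no hypothesis on the rays.

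\subsection{Informal statement of the main results}

We compute the following three matrices at a cost almost linear in the number of their entries.
\begin{itemize}
\item[(P1)] The matrix of the solution operator between sources and receivers on given surfaces, which may include the boundary of the scatterer (Theorem \ref{t:B}).
\item[(P2)] The far-field patterns of all incident plane waves (Theorem \ref{t:B1}).
\item[(P3)] The inverse of the Galerkin matrix of the $hp$-FEM (Theorem \ref{t:C}).
\end{itemize}
All three are applications of one abstract result, stated precisely in \S\ref{s:abstract}.

\begin{named}{A$'$}[Informal version of the abstract result]
Let $\m A$ be an $n\times n$ matrix with singular values $s_1\ge\dots\ge s_n>0$. Suppose that $\m A$ and $\m A^*$ can be applied to a vector in $S\ge n$ operations. Then, up to logarithmic factors, all entries of $\m A^{-1}$ can be computed to high accuracy in
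\[
nS\,\bar\kappa\quad\text{operations},\qquad\text{where}\quad \bar\kappa:=\frac1n\sum_{i=1}^n\frac{s_1}{s_i}.
\]
\end{named}

Applying conjugate gradients to each column gives the same bound with $s_1/s_n$ in place of $\bar\kappa$. For waves in a cavity one expects the singular values to be evenly spread, so that $s_1/s_n\approx n$ while $\bar\kappa\approx\log n$.

\subsection{The main result applied to scattering problems}

\subsubsection{Background definitions}

\begin{definition}[Scattering problem]\label{d:problem}
Let $d\ge2$ and let $\Omega\subset\R^d$ be open with bounded, possibly empty, complement. Either $\cV=H^1_0(\Omega)$, or $\Omega$ is Lipschitz and $\cV=H^1(\Omega)$; the norm is $\|v\|_{H^1_k}^2=\|k^{-1}\nabla v\|^2+\|v\|^2$. The real symmetric matrix $A(x)$ and the function $c(x)$ are measurable, bounded and uniformly positive, and equal $I$ and $1$ outside a bounded set. Let $L=-c^2\nabla\cdot(A\nabla)$ be the self-adjoint operator on $L^2(\Omega,c^{-2}dx)$ with form domain $\cV$, and put
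\[
P:=k^{-2}L-1,\qquad \cR=\cR(k):=(P-i0)^{-1}.
\]
\end{definition}

Thus $\cR$ is the outgoing solution operator, acting on compactly supported data. We write $\ip{\cdot}{\cdot}$ for the inner product and for its extension to the pairing of $\cV$ with $\cV^*$.

\begin{assumption}[Singularities of dimension $\nu$]\label{a:nu}
Here $\nu\in[d-1,d]$. There is a nonempty compact set $\Gamma\supset\partial\Omega$ such that $A$ and $c$ are smooth in $\Omega\setminus\Gamma$ and, with $\rho(x):=\operatorname{dist}(x,\Gamma)$,
\[
|\{\rho<r\}|\le Cr^{d-\nu}\quad(0<r\le1),\qquad |\partial^\alpha A|+|\partial^\alpha c|\le C_\alpha\rho^{-|\alpha|}\quad\text{in }\Omega\setminus\Gamma .
\]
\end{assumption}

The case $\nu=d-1$ covers sound-soft and sound-hard Lipschitz obstacles, sound-soft screens, and coefficients that are smooth up to finitely many Lipschitz interfaces. Any fixed compact Lipschitz surface can be added to $\Gamma$. The case $\nu=d$, with $\Gamma$ a ball, covers \emph{every} problem in Definition \ref{d:problem}.

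\begin{definition}[Local family and Green matrix]
A finite family $(f_i)$ in the unit ball of $\cV^*$ is \emph{$b$-local} if each $f_i$ is supported in a ball of radius $k^{-1}\log^bk$ centred on $\Gamma$, and each ball of radius $k^{-1}$ meets at most $\log^bk$ of the supports. Its \emph{Green matrix} is $\m G_{il}:=\ip{\cR(k)f_l}{f_i}$.
\end{definition}

Such a family has at most $k^\nu$ members, up to logarithms. An example is a normalised boundary-element basis on a mesh with a fixed number of points per wavelength.

\paragraph{How cost is counted.} An \emph{operation} is an arithmetic operation or comparison, the drawing of a random sign or index, or a point evaluation of one of the following: an elementary function, a fixed smooth cutoff, $\rho$, $1_\Omega$, or a derivative of $A$ or $c$. A \emph{near-field element of radius $r$} is a matrix entry determined by the scatterer and the $f_i$ inside one ball of radius $r$ centred on $\Gamma$. We regard these entries as input, as one does with element matrices. Those that we need are listed in \S\ref{s:assembly}.

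\begin{definition}[Exceptional sets]
For $\sigma\in[0,1]$, a set $J\subset[2,\infty)$ is \emph{$\sigma$-thin} if $|J\cap[K,2K]|\le CK^{1-\sigma}(\log K)^{-2}$ for all $K\ge2$.
\end{definition}

A $0$-thin set has density zero, and a $1$-thin set has finite measure.

\subsubsection{Theorem \ref{t:A} applied to the solution operator}

\begin{named}{B}[Cost of the Green matrix]\label{t:B}
Let Assumption \ref{a:nu} hold and let $\sigma\in[0,1]$. There is a $\sigma$-thin set $J$ with the following property. Given $b,M,\delta>0$, there are $k_0$, $C$ and a randomised algorithm that, for every $k\in[k_0,\infty)\setminus J$ and every $b$-local family, lists the entries of a matrix $\widetilde{\m G}$ with
\[
\|\widetilde{\m G}-\m G\|\le k^{-M}.
\]
It uses at most $Ck^{\nu+\delta}$ near-field elements of radius $k^{-1+\delta}$, and its expected number of operations is at most
\[
Ck^{2\nu+\sigma+\delta}.
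\]
\end{named}

\subsubsection{Corollary about the scattering matrix}

For unit vectors $a,a'$, let $u_\infty(a',a)$ be the far-field pattern, in the direction $a'$, of the wave scattered from $e^{ikx\cdot a}$.

\begin{named}{B1}[Cost of the scattering matrix]\label{t:B1}
Let Assumption \ref{a:nu} hold with $\nu=d-1$. There is a set $J$ of density zero such that, for all $M,\delta>0$, all large $k\notin J$ and any $O(k^{d-1})$ directions $a_i$, the numbers $u_\infty(a_i,a_l)$ can all be computed to accuracy $k^{-M}$ in an expected $O(k^{2(d-1)+\delta})$ operations. The algorithm uses $O(k^{d-1+\delta})$ near-field elements of radius $k^{-1+\delta}$, with the boundaries of two cubes added to $\Gamma$.
\end{named}

\begin{remark}[The significance of Theorems \ref{t:B} and \ref{t:B1}]
For $\sigma=0$ the exponents are optimal for any algorithm that lists the entries. When $d=3$, each incident wave costs $k^{2+\delta}$ on average, with the set-up included. This is less than the number of unknowns of the $hp$-FEM for one wave. Moreover the bound is the same for a convex obstacle and for a chaotic or stably trapping cavity. We know of no earlier proof of such a bound for general scatterers.
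\end{remark}

\begin{remark}[What is not proved]
The theorems concern the whole matrix and do not give a cheaper way to compute a single column. Unlike the results of \cite{GLSW}, they need a bound on all the singular values of the solution operator, and not only on its norm. We do not bound the cost of the near-field elements, which depends on the local regularity of $\Gamma$. Each is a problem only $k^\delta$ wavelengths across, and the totals are unchanged if each costs $O(k^\nu)$. Finally, we do not track constants or analyse rounding errors.
\end{remark}

\subsection{The main result applied to the $hp$-FEM}

Let $d=2$ or $3$, let the ball $B_R$ contain the scatterer, and let $\cV_R$ be the space of restrictions of $\cV$ to $\Omega\cap B_R$. The standard variational formulation uses the form
\[
a(u,v):=\int_{\Omega\cap B_R}\big(k^{-2}A\nabla u\cdot\nabla\overline v-c^{-2}u\overline v\big)-k^{-2}\ip{{\rm DtN}_ku}{v}_{\partial B_R}.
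\]
Let $\varphi_1,\dots,\varphi_n\in\cV_R$, with $n\asymp k^d$, be the basis of a Galerkin space, and let $\m A_{il}:=a(\varphi_l,\varphi_i)$.

\begin{named}{C}[Cost of inverting the Galerkin matrix]\label{t:C}
There is a set $J$ of density zero such that the following holds for $k\notin J$. Suppose that the Galerkin method is quasioptimal for all data in $\cV_R^*$, with constant independent of $k$. Suppose also that the $H^1_k$ Gram matrix of the basis and its inverse have norm $k^{o(1)}$, and that $\m A$ and $\m A^*$ can be applied in $S\ge n$ operations. Then, for any $M,\delta>0$, $\m A^{-1}$ can be computed to accuracy $k^{-M}$ in an expected $O(Sn^{1+\delta})$ operations.
\end{named}

The solution operator is polynomially bounded outside $J$ (Corollary \ref{c:most}). For the problems and spaces of \cite[Theorem B1]{GLSW}, the quasioptimality hypothesis therefore holds for large $k\notin J$. If the Dirichlet-to-Neumann block is applied by a fast transform, so that $S=n^{1+o(1)}$, the cost is $n^{2+o(1)}$.

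\subsection{Informal discussion of the ideas behind the proofs}

\paragraph{Inversion through random ports.}
Picture a cavity with $n$ modes per unit frequency. If we open $m$ randomly placed ports, waves leave after a time of about $n/m$. Solving the opened problem for $m$ sources then takes $m\cdot n/m=n$ time steps, \emph{whatever the value of $m$}. The resolvent identity expresses the response of the closed cavity at $2m$ ports through its response at $m$ ports and $O(m)$ solutions of the opened problem. We start with very few ports and double their number until it equals $n$. Each stage costs about $n$ matrix-vector products. Dense matrices are stored, but two of them are never multiplied together.

Several ingredients are known. Random low-rank terms are used to remove small singular values in \cite{Pan}, and sketches are used for implicit deflation in \cite{RR}. Lemma \ref{l:sketch} is a standard type of estimate for subsampled Fourier transforms \cite{AC,CNW}. Building an inverse outwards from a small block goes back to \cite{ET} and earlier, and sample size is traded against path length in shortest-path algorithms \cite{Zw}. The new point is the recurrence \eqref{e:rec}, evaluated using fast operators only.

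\paragraph{A sparse discretisation of almost bounded norm.}
As in \cite{GLSW}, we first remove the high frequencies by functional calculus. Near $\Gamma$ we represent the rest by local singular vectors, in the spirit of \cite{BL}. Away from $\Gamma$ we use a Whitney cover and expand the solution in each ball in beams. A ball $\ell$ wavelengths across needs about $\ell^{d-1}$ beams, and each beam interacts with only a few beams of the neighbouring balls. The result is a decomposition
\begin{equation}\label{e:dec}
\m G=\m Q+\m U\m H^{-1}\m V+O(k^{-\infty})
\end{equation}
into matrices with about $k^\nu$ significant entries. The closest earlier constructions are the wave-packet methods of \cite{CDI,CIP}, with about $k^{d-1/2}$ unknowns for smooth media, and the sparse representation of planar boundary integral operators in \cite{DY}.

\paragraph{Most frequencies.}
The small eigenvalues of $\m H$ are controlled by the singular values of a weighted resolvent. We bound these on average over $k$, using a classical determinant argument for operator-valued Herglotz functions; see \cite{Na}. This plays the role that \cite{LSW} plays in \cite{GLSW}.

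\subsection{Statement of the abstract result}\label{s:abstract}

For a bounded operator $X$, let $s_i(X):=\inf\{\|X-F\|:\operatorname{rank}F<i\}$.

\begin{named}{A}[Multilevel inversion]\label{t:A}
Let $\m H$ be an $n\times n$ Hermitian matrix that can be applied to a vector in $S\ge n$ operations. Suppose that its eigenvalues $\lambda_1\le\dots\le\lambda_n$ satisfy
\begin{equation}\label{e:hyp}
(i/\Lambda)^2\le\lambda_i\le1\qquad(1\le i\le n).
\end{equation}
Given $\Lambda$ and $\tau\in(0,1)$, a randomised algorithm lists the entries of a matrix $\m X$ with $\|\m X-\m H^{-1}\|\le\tau$ in an expected $O\big(S\Lambda\log^5(3\Lambda/\tau)\big)$ operations.

The same holds for any invertible $\m A$ such that $\|\m A\|\le1$, $s_i(\m A^{-1})\le\Lambda/i$ for all $i$, and $\m A,\m A^*$ can be applied in $S$ operations.
\end{named}

Theorem A$'$ follows because $i\,s_i(\m A^{-1})\le\sum_ls_l(\m A^{-1})$.

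\begin{remark}[Resolvents of arbitrary sparse Hermitian matrices]
Let $\m A$ be Hermitian with $\|\m A\|\le1$, and let $0<\gamma<1$. By the Hardy--Littlewood maximal inequality, for $\lambda\in[-1,1]$ outside a set of measure $\gamma$, every interval $[\lambda-s,\lambda+s]$ contains at most $Cns/\gamma$ eigenvalues. For these $\lambda$, Theorem \ref{t:A} applies to $(\m A-\lambda)/2$ with $\Lambda=O(n/\gamma)$. The full resolvent of \emph{any} Hermitian matrix with $O(n)$ nonzero entries can thus be computed in almost quadratic time at most real energies.
\end{remark}

\subsection{Outline of the rest of the paper}

Section \ref{s:recap} collects standard facts about the resolvent and about wave packets. Theorem \ref{t:A} is proved in \S\ref{s:A}, which is independent of the other sections. The singular values of the resolvent are estimated in \S\ref{s:most}. Theorem \ref{t:B} is proved in \S\ref{s:B}, and Theorems \ref{t:B1} and \ref{t:C} in \S\ref{s:rest}.

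\section{Recap of the resolvent and of wave packets}\label{s:recap}

\subsection{Notation}

After a dilation, we may assume that $\Gamma$, $\R^d\setminus\Omega$, $\supp(A-I)$ and $\supp(c-1)$ lie in $B_{1/4}$. Until \S\ref{s:rest} we conjugate by the unitary map $u\mapsto u/c$. Then $Lu=-c\nabla\cdot(A\nabla(cu))$ acts on $L^2(\Omega,dx)$, and supports are unchanged.

Fix a small $\varepsilon>0$ and put $\hbar:=k^{-1}$ and $D:=k^\varepsilon$. We write $X\lesssim Y$ if $X\le CY$, and $X\lessapprox Y$ if $X\lesssim D^{C_d}Y$ with $C_d$ depending only on $d$. A quantity is \emph{tempered} if it is $O(k^N)$ for some $N$, and \emph{negligible} if it is $O(k^{-N})$ for every $N$. These bounds are uniform in all indices, and $k$ is always large.

\subsection{The resolvent and the functional calculus}

\begin{lemma}\label{l:facts}
(i) For $k>0$ outside a discrete set and any bounded, compactly supported $w$, the operator $w(P-i\tau)^{-1}w$ converges in norm as $\tau\downarrow0$.

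(ii) The operator $\cos(t\sqrt L)$ enlarges supports by at most $C|t|$.

(iii) For $s\ge1$, we have $\|w\,1_{[0,s^2]}(L)\|_{\rm HS}^2\le Cs^d\|w\|_{L^2}^2$.
\end{lemma}

\begin{proof}[References for the proof]
Nash's inequality gives $\|e^{-tL}\|_{L^2\to L^\infty}\le Ct^{-d/4}$ for $t\le1$ \cite[\S2.4]{Da}. Hence $\|we^{-L/s^2}\|^2_{\rm HS}\le Cs^d\|w\|^2_{L^2}$, which implies (iii). In particular $L$ has locally compact resolvent and is a black-box operator, so (i) follows from meromorphic continuation \cite[Theorem 4.4]{DZ}. For (ii) with measurable coefficients, see \cite{Si}.
\end{proof}

Let $\cR_0$ be the solution operator in free space. Let $\chi$ be smooth, zero near $\overline{B_{1/4}}$ and one near infinity. Let $f,g\in L^2$ and $v_c\in\operatorname{Dom}L$ be compactly supported. Then
\begin{equation}\label{e:out}
\chi\cR f=\cR_0P\chi\cR f,\qquad\text{and}\qquad v=\cR Pv\quad\text{for }v=v_c+\chi\cR_0g .
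\end{equation}
Indeed, both identities hold with $P-i\tau$ in place of $P$, and all the sources involved are supported in a fixed ball, so we may let $\tau\downarrow0$.

We localise functions of $L$ as in \cite{CGT}. Suppose that $s\mapsto F(s^2)$ is a real symbol of order $-2$, with Fourier transform $\widehat F$. With $\beta\in C_c^\infty(\R)$ real, even and equal to one near zero, set
\[
F^\#(s^2):=\frac1{2\pi}\int\widehat F(t)\beta(t/D)\cos(ts)\,dt .
\]
Since $\widehat F$ and its derivatives decay rapidly at infinity, $F(s^2)-F^\#(s^2)$ is negligible in Schwartz space. By Lemma \ref{l:facts}(ii), $F^\#(\hbar^2L)$ enlarges supports by at most $C\hbar D$. By duality the same is true on $\cV^*$. We say that such an operator has \emph{short range}. Letting $\tau\downarrow0$ shows that $F^\#(\hbar^2L)$ commutes with $\cR$.

\subsection{Wave packets}

In this subsection $Pu=-h^2c\nabla\cdot(A\nabla(cu))-u$ acts on $\R^d_y$, and $k^{-1}\lesssim h\lesssim D^{-4}$. The coefficients are uniformly positive and have uniformly bounded derivatives of each order. Then $O(h^\infty)$ terms are negligible, and $D\sqrt h\lesssim D^{-1}$. Let $p(y,\xi):=c^2\xi\cdot A\xi-1$, let $\varphi^t$ be its Hamiltonian flow, and let $H^s_h$ denote the semiclassical Sobolev spaces.

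A \emph{packet at} $z=(y_z,\xi_z)\in\R^{2d}$ is a function
\[
h^{-d/4}\,\gamma\big((y-y_z)/\sqrt h\big)\,e^{i\xi_z\cdot y/h}
\]
with $\gamma$ in a bounded subset of $C_c^\infty(\R^d)$. Fix a real $\gamma_0\in C_c^\infty((-\pi,\pi)^d)$ with $\sum_{n\in\mathbb Z^d}\gamma_0(\cdot-n)^2=(2\pi)^{-d}$, and let $g_z$, $z\in\sqrt h\,\mathbb Z^{2d}$, be the packets with profile $\gamma_0$. Fourier series show that they form a Parseval frame, so that $v=\sum_z\ip v{g_z}g_z$ for all $v\in L^2$.

\begin{lemma}\label{l:packets}
Let $g$ be a packet at $z$.

(i) If $g'$ is a packet at $z'$, then $|\ip g{g'}|\le C_N\langle(z-z')/\sqrt h\rangle^{-N}$. Hence packets at distinct lattice points satisfy Bessel's inequality up to a constant.

(ii) If $\partial^\alpha a=O(h^{-|\alpha|/2})$ for all $\alpha$, then the following are packets at $z$:
\[
ag,\qquad\langle\xi_z\rangle^{-1}h\partial g,\qquad h^{-1/2}\langle\xi_z\rangle^{-1}[P,a]g,\qquad h^{-1/2}\langle\xi_z\rangle^{-2}(P-p(z))g .
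\]

(iii) Let $U'\Subset U$ be fixed open sets, and let $u$ be tempered in $L^2(U)$ with $Pu=0$ in $U$. If $\supp g\subset U'$ and $|p(z)|\ge D\sqrt h$, then $\langle\xi_z\rangle^N\ip ug$ is negligible for every $N$.

(iv) For $z$ and $t$ in bounded sets, $a_{z'}(t):=\ip{e^{-itP/h}g}{g_{z'}}$ satisfies
\[
e^{-itP/h}g=\sum_{|z'-\varphi^tz|\le D\sqrt h}a_{z'}(t)g_{z'}+r(t),
\]
where $|a_{z'}(t)|\le C_N\langle(z'-\varphi^tz)/\sqrt h\rangle^{-N}$ in the sum, and $r(t)$ is negligible in every $H^s_h(\R^d)$.
\end{lemma}

\begin{proof}
Part (i) follows by integration by parts and Schur's test, and (ii) by differentiation. In (iii) we have $|p(z)|\gtrsim D\sqrt h\langle\xi_z\rangle^2$ and
\[
(-p(z))^N\ip ug=\ip u{(P-p(z))^Ng}.
\]
By (ii), $|\ip ug|\le C_ND^{-N}\|u\|$. Elliptic regularity gives $\|u\|_{H^s_h(U')}\le C_s\|u\|$, and so also $|\ip ug|\le C_s\langle\xi_z\rangle^{-s}\|u\|$. Take the geometric mean of the two bounds.

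For a real Weyl symbol with bounded derivatives, (iv) is the standard propagation of wave packets; see \cite{CR}, or \cite{Ta} after rescaling by $\sqrt h$. Choose such a symbol equal to that of $P$ on a large ball. The propagated packet changes by $O(h^\infty)$ in every $H^s_h$, by Duhamel's formula and the boundedness of $e^{-itP/h}$ on $H^s_h$.
\end{proof}

\section{Proof of Theorem \ref{t:A} (multilevel inversion)}\label{s:A}

Note that \eqref{e:hyp} forces $\Lambda\ge n$. Put $\ell:=\log(3\Lambda/\tau)$ and $j_*:=\lceil\log_2\Lambda\rceil$. With $C_0$ a large absolute constant, let
\[
m_j:=\min\big\{n,\lceil C_0\ell^2\Lambda2^{-j}\rceil\big\}\qquad(0\le j\le j_*).
\]

\subsubsection*{Step 1: The ports}

If $m_j=n$, let $\m B_j:=\m I$; in particular $\m B_0=\m I$. Otherwise let $\m B_j$ consist of $m_j$ columns of $\sqrt{n/m_j}\,\m D\m F$, drawn independently and uniformly. Here $\m D$ is a diagonal matrix of random signs and $\m F$ is the unitary discrete Fourier transform. Then $\|\m B_j\|^2\le n$, and $\m B_j$ and $\m B_j^*$ can be applied in $O(n\ell)$ operations. Define
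\[
\m H_j:=\m H+4^{-j}\m B_j\m B_j^* .
\]

\begin{lemma}\label{l:sketch}
With probability at least $1/2$, for all $0\le j\le j_*$,
\begin{equation}\label{e:equiv}
\tfrac12(\m H+4^{-j})\le\m H_j\le\tfrac32(\m H+4^{-j}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m_j<n$. Let $\m Y:=2^{-j}(\m H+4^{-j})^{-1/2}$. Then \eqref{e:equiv} says that $\|\m Y\m B_j\m B_j^*\m Y-\m Y^2\|\le1/2$. We have $\|\m Y\|\le1$ and, by \eqref{e:hyp},
\[
\|\m Y\|_{\rm HS}^2\le\sum_{i\ge1}\frac1{1+(2^ji/\Lambda)^2}\le\frac\pi2\Lambda2^{-j}.
\]
Each entry of $\m{YDF}$ is a sum with random signs. By Hoeffding's inequality and a union bound, with probability at least $3/4$,
\[
n|(\m{YDF})_{li}|^2\le C\ell\sum_a|\m Y_{la}|^2\qquad\text{for all }l,i,j.
\]
On this event the columns $\m y_i$ of $\m{YDF}$ satisfy $n|\m y_i|^2\le R:=C'\ell\Lambda2^{-j}$, and we may assume $R\ge1$.

Condition on $\m D$. Then $\m Y\m B_j\m B_j^*\m Y-\m Y^2$ is a sum of $m_j$ independent mean-zero matrices of the form $(n\m y_i\m y_i^*-\m Y^2)/m_j$. Each has norm at most $R/m_j$, and so does the sum of their variances. By the matrix Bernstein inequality \cite[Theorem 1.4]{Tr}, the norm of the sum exceeds $1/2$ with probability at most $2n\exp(-m_j/(10R))$. For $C_0$ large, these probabilities add up to at most $1/4$.
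\end{proof}

In Steps 2 and 3 we assume \eqref{e:equiv}.

\subsubsection*{Step 2: The recurrence}

Let
\[
\m M_j:=\m B_j^*\m H^{-1}\m B_j,\qquad\m Z_j:=4^{-j}\m B_{j-1}^*\m H_j^{-1}\m B_j ,
\]
so that $\m M_0=\m H^{-1}$. With $\m E:=\m H_j-\m H$, two applications of the resolvent identity give
\[
\m H^{-1}=\m H_j^{-1}+\m H_j^{-1}\m E\m H_j^{-1}+\m H_j^{-1}\m E\m H^{-1}\m E\m H_j^{-1}.
\]
Multiplying by $\m B_{j-1}^*$ on the left and $\m B_{j-1}$ on the right, we obtain
\begin{equation}\label{e:rec}
\m M_{j-1}=\m B_{j-1}^*\m H_j^{-1}\m B_{j-1}+\m Z_j(4^j+\m M_j)\m Z_j^* .
\end{equation}
Furthermore $4^{-j}\m B_j\m B_j^*\le\m H_j$, and \eqref{e:equiv} gives $4^{-j}\m B_{j-1}\m B_{j-1}^*\le\frac14\m H_{j-1}\le3\m H_j$. Therefore
\begin{equation}\label{e:Z}
\|\m Z_j\|\le\|2^{-j}\m H_j^{-1/2}\m B_{j-1}\|\,\|2^{-j}\m H_j^{-1/2}\m B_j\|\le\sqrt3 .
\end{equation}

\subsubsection*{Step 3: Cost and error}

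Let $\tau':=\tau/(C_1\Lambda^9)$ with $C_1$ large. The spectrum of $\m H_j$ lies in $[4^{-j}/2,3]$. Hence $O(2^j\ell)$ steps of Chebyshev iteration apply a fixed polynomial in $\m H_j$ that is within $\tau'$ of $\m H_j^{-1}$. We call this a \emph{solve}; it costs $O(2^jS\ell^2)$. Since $\Lambda^{-2}\le\m H\le1$, a solve with $\m H$ itself costs $O(\Lambda S\ell^2)$.

First compute $\m M_{j_*}$ by $m_{j_*}=O(\ell^2)$ solves with $\m H$. Then, for $j=j_*,\dots,1$, evaluate \eqref{e:rec} as follows.
\begin{enumerate}
\item Compute the first term column by column.
\item Apply $\m Z_j$ to the $m_j$ columns of $4^j+\m M_j$.
\item Apply $\m Z_j$ to the $m_{j-1}$ columns of the adjoint of the result. This gives the second term.
\end{enumerate}
The matrix $\m Z_j$ is never formed: applying it takes one solve and at most two Fourier transforms. Level $j$ therefore takes at most $3m_{j-1}$ solves, at a cost of $O(m_{j-1}2^jS\ell^2)=O(\Lambda S\ell^4)$. There are $O(\ell)$ levels.

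Let $e_j$ be the norm of the error in the computed $\m M_j$. The operator applied in place of $\m Z_j$ is within $n\tau'$ of it, and so has norm at most $2$ by \eqref{e:Z}. Since $\|4^j+\m M_j\|\le5\Lambda^3$,
\[
e_{j_*}\le n\tau',\qquad e_{j-1}\le4e_j+C\Lambda^4\tau' .
\]
Thus the output $\m X$ has error $e_0\le C\Lambda^6\tau'\le\tau\Lambda^{-3}$.

\subsubsection*{Step 4: Conclusion}

Compute $\|\m H\m X-\m I\|_{\rm HS}$, at cost $O(nS)$. Accept $\m X$ if this is at most $\tau\Lambda^{-2}$, and otherwise start again. An accepted matrix is within $\tau$ of $\m H^{-1}$, and each attempt is accepted with probability at least $1/2$. For general $\m A$, apply this to $\m H=\m A^*\m A$ and use $\m A^{-1}=(\m A\m H^{-1})^*$. \qed

\section{The singular values of the resolvent at most frequencies}\label{s:most}

This section does not use Assumption \ref{a:nu}. Let $N(t;X):=\#\{i:s_i(X)>t\}$.

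\begin{lemma}\label{l:weak}
Let $w$ be real, bounded and compactly supported. For $K\ge1$ and $t>0$,
\[
\frac1K\int_K^{2K}N\big(\|w\|_\infty^2+4t;\,w\cR(k)w\big)\,dk\le\frac{CK^d\|w\|_{L^2}^2}{t}.
\]
\end{lemma}

\begin{proof}
Let $\lambda:=k^2/K^2\in[1,4]$ and
\[
X:=w1_{[0,8]}(K^{-2}L),\qquad Y(\zeta):=X(K^{-2}L-\zeta)^{-1}X^*.
\]
By the spectral theorem, $\|w\cR(k)w-\lambda Y(\lambda+i0)\|\le\|w\|_\infty^2$.

For $\Imag\zeta>0$, the operator $Y=Y(\zeta)$ is of trace class and $\Imag Y\ge0$. Hence
\[
(1-iY/t)^*(1-iY/t)=1+2\Imag Y/t+Y^*Y/t^2\ge1+Y^*Y/t^2 .
\]
It follows that $F(\zeta):=\log|\det(1-iY(\zeta)/t)|$ is harmonic, and
\[
\frac{\log2}2\,N(t;Y(\zeta))\le F(\zeta)\le\frac{\|Y(\zeta)\|_{\rm tr}}t\le\frac{\|X\|_{\rm HS}^2}{t\Imag\zeta}.
\]
For $\tau,s>0$, Poisson's formula in the half-plane $\Imag\zeta\ge\tau$ gives
\[
\int_\R\frac{s^2}{\lambda^2+s^2}F(\lambda+i\tau)\,d\lambda=\pi sF(i\tau+is)\le\frac{\pi\|X\|_{\rm HS}^2}t .
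\]
Let $s\to\infty$ and then $\tau\downarrow0$. Since $N(t;\cdot)$ is lower semicontinuous under norm convergence, Fatou's lemma and Lemma \ref{l:facts}(i) yield $\int_1^4N(t;Y(\lambda+i0))\,d\lambda\le C\|X\|_{\rm HS}^2/t$. Now apply Lemma \ref{l:facts}(iii).
\end{proof}

\begin{corollary}\label{c:most}
For $K=2,4,8,\dots$, let $w_K$ be real and compactly supported, with
\begin{equation}\label{e:wsize}
\|w_K\|_\infty\lesssim1,\qquad K^d\|w_K\|_{L^2}^2\lesssim K^\nu\log K .
\end{equation}
Given $\sigma\in[0,1]$, there is a $\sigma$-thin set $J$ such that, for $k\in[K,2K)\setminus J$,
\begin{equation}\label{e:sv}
s_i\big(w_K\cR(k)w_K\big)\lesssim1+\frac{k^{\nu+\sigma}\log^4k}{i}\qquad\text{for all }i\ge1 .
\end{equation}
\end{corollary}

\begin{proof}
Let $\mathcal N:=K^{\nu+\sigma}\log^4K$. Remove the discrete set in Lemma \ref{l:facts}(i). Also remove those $k$ for which the integrand in Lemma \ref{l:weak} exceeds $\mathcal N/t$ for some $t\in\{1,2,4,\dots\}$ with $t\le1+2\mathcal N$. There are $O(\log K)$ values of $t$, and by Markov's inequality each removes measure $O(K^{1-\sigma}\log^{-3}K)$. For a remaining $k$ and a given $i$, take the least such $t$ exceeding $\mathcal N/i$. The integrand is then less than $i$, so $s_i\le\|w_K\|_\infty^2+4t\lesssim1+\mathcal N/i$.
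\end{proof}

\section{Proof of Theorem \ref{t:B} (the Green matrix)}\label{s:B}

We define cells and a weight in \S\ref{s:cells}, and basis functions in \S\ref{s:near} and \S\ref{s:beams}. In \S\ref{s:matrix} we prove \eqref{e:dec} and check the hypotheses of Theorem \ref{t:A}. The operations are counted in \S\ref{s:assembly}.

\subsection{The cells and the weight}\label{s:cells}

Fix a small $\eta>0$ and take a Whitney cover of $(\Omega\setminus\Gamma)\cap\overline{B_4}$, independent of $k$. It consists of points $x_j$, $j\ge1$, of this set, with radii $r_j:=\eta\rho(x_j)$. The balls $B(x_j,r_j/2)$ cover the set, and the balls $B(x_j,5r_j)$ have bounded overlap. We add an exterior cell $j=0$, with $x_0:=0$ and $r_0:=1$. The \emph{patches} are
\[
U_j:=B(x_j,3r_j)\subset B_5\quad(j\ge1),\qquad U_0:=B_5\setminus B_1 .
\]
Each patch meets $O(1)$ others, and patches that meet have comparable $r_j$.

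Let $\sum_{j\ge0}\chi_j=1$ be a nonnegative partition of unity on $\Omega\setminus\Gamma$ with $\partial^\alpha\chi_j=O(r_j^{-|\alpha|})$. We take $\supp\chi_j\subset B(x_j,r_j)$ for $j\ge1$, and $\chi_0=0$ on $B_3$, $\chi_0=1$ outside $B_4$.

Define the shells $\Sigma_j:=\{x:||x-x_j|-2r_j|\le(r_j/K)^{1/2}\}$ and the weight $w_K\ge0$ by
\[
w_K^2:=\frac{1_{B_5}}{1+K\rho}+\sum_{j:\,Kr_j\ge1}(Kr_j)^{-1/2}\,1_{\Sigma_j}.
\]
Bounded overlap, Assumption \ref{a:nu} and a dyadic decomposition in $\rho$ give
\begin{equation}\label{e:count}
\sum_{j:\,Kr_j\ge1}(Kr_j)^{d-1}\lesssim K^d\int_{B_5}\frac{dx}{1+K\rho}\lesssim K^\nu\log K .
\end{equation}
Since $|\Sigma_j|\lesssim r_j^d(Kr_j)^{-1/2}$, this proves \eqref{e:wsize}. Let $J$ be the set given by Corollary \ref{c:most}; it does not depend on $\varepsilon$. From now on $k\in[K,2K)\setminus J$ and $w:=w_K$. In particular $\|1_{B_5}\cR1_{B_5}\|$ is tempered.

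We keep only the cell $0$ and the cells with $\rho(x_j)\ge\hbar D^4$, and sums over $j$ now run over these. Put
\[
h_j:=\hbar/r_j,\qquad\chi_\Gamma:=1-\sum_j\chi_j,\qquad W:=\chi_\Gamma+\sum_jh_j^{-1}\chi_j .
\]
Then $k^{-1}\lesssim h_j\lesssim D^{-4}$. On $\Omega$, the function $\chi_\Gamma$ equals one where $\rho\le\hbar D^4/2$ and vanishes where $\rho\ge2\hbar D^4$. Multiplication by $\chi_\Gamma$ is thus uniformly bounded in the graph norm of $P$. Also
\begin{equation}\label{e:wW}
w^{-2}\le1+K\rho\lessapprox W\qquad\text{on }\Omega\cap B_5 .
\end{equation}

\subsection{The high frequencies, and the basis functions near $\Gamma$}\label{s:near}

Take real $\psi\in C_c^\infty((-1,3))$ equal to one on $[0,2]$, and real $\psi_1\in C_c^\infty((-1,4))$ equal to one on $[0,3]$. With $F(\lambda):=(1-\psi(\lambda)^2)/(\lambda-1)$, let
\[
\Psi:=\psi^\#(\hbar^2L),\qquad\Psi_1:=\psi_1^\#(\hbar^2L),\qquad Q:=F^\#(\hbar^2L).
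\]
The operators $1-PQ-\Psi^2$ and $\Psi_1\Psi-\Psi$ have short range and are negligible from $\cV^*$ to $L^2$. Therefore
\begin{equation}\label{e:split}
\m G_{il}=\ip{Qf_l}{f_i}+\ip{u_l}{\Psi f_i}+O(k^{-\infty}),\qquad\text{where }u_l:=\cR\Psi f_l .
\end{equation}
For the same reason $u_l-\Psi_1u_l$ and $P(u_l-\Psi_1u_l)$ are negligible in $L^2(B_5)$. The function $u_l$ is tempered in $L^2(B_5)$, and $Pu_l=0$ where $\rho\ge C\hbar D$.

Tile $\R^d$ by cubes $q$ of side $\hbar D$, and keep those that meet $\{\rho\le3\hbar D^4\}$. By Assumption \ref{a:nu} there are $\lessapprox k^\nu$ of them. Let $Y_q:=(P+2)\Psi_11_q$, which is compact by Lemma \ref{l:facts}(iii).

\begin{lemma}\label{l:rank}
There is $C$ such that $s_i(Y_q)$ is negligible for $i>CD^d$.
\end{lemma}

\begin{proof}
Let $E:=1_{[0,4]}(\hbar^2L)$. Then $t:=\|(1-E)Y_q\|$ is negligible. Suppose that $v$ is a normalised left singular vector of $Y_q$ with singular value greater than $2t$. Then $\|(1-E)v\|\le1/2$, and so $\|Ev\|^2\ge3/4$. All such $v$ are supported in one ball $B$ of radius $C\hbar D$. Their number is therefore at most $\frac43\|E1_B\|_{\rm HS}^2\lesssim D^d$.
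\end{proof}

For each cube, take the first $CD^d$ right singular vectors of $Y_q$ in $L^2(q\cap\Omega)$. Together they form an orthonormal family $(e_\mu)$, whose indices we call \emph{near}. Put $\phi_\mu:=\chi_\Gamma\Psi_1e_\mu$. Since $\chi_\Gamma\Psi_1=\sum_q\chi_\Gamma\Psi_11_q$, Lemma \ref{l:rank} gives, in the graph norm of $P$,
\begin{equation}\label{e:repnear}
\chi_\Gamma u_l=\sum_{\mu\text{ near}}\ip{u_l}{e_\mu}\phi_\mu+O(k^{-\infty}).
\end{equation}

\subsection{The basis functions away from $\Gamma$}\label{s:beams}

\subsubsection*{Step 1: The model operator and its rays}

Fix a cell $j$, write $h=h_j$, and use the coordinate $y=(x-x_j)/r_j$, rescaling functions unitarily. For $j=0$ let $P_j:=-h^2\Delta-1$. For $j\ge1$, use a fixed cutoff to interpolate between the true coefficients on $|y|\le4$ and their values at $x_j$ on $|y|\ge5$, and let $P_j$ be the resulting operator on $\R^d$. All derivatives of its coefficients are $O(\eta)$, so Lemma \ref{l:packets} applies uniformly in $j$. In both cases $P_j=P$ within distance $r_j/2$ of the patch.

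A \emph{ray} is a trajectory $(y(t),\xi(t))$ of the flow of $P_j$ with $|p|\le1/2$. Along a ray $|\dot y|\asymp1$, and $\ddot y$ is $O(\eta)$ and vanishes for $|y|\ge5$. For small $\eta$ it follows that $|y(t)|^2$ is uniformly convex. Fix $T\ge10$ so that rays starting in $B_6$ are outside $B_6$ for $|t|\ge T$. Then $\dot y$ varies by $O(\eta)$ along each ray, and so $|y(t)-y(s)|\asymp|t-s|$.

Let $\cI_j$ be the set of lattice points $z$ such that
\[
\supp g_z\text{ meets }\{||y|-2|\le\sqrt h\},\qquad|p(z)|\le D\sqrt h,\qquad\text{the ray through $z$ enters }B_{3/2}.
\]
The last condition need not be decided exactly: the proofs below allow us to omit any rays that miss $B_{5/4}$. The first two conditions give $\#\cI_j\lesssim Dh^{1-d}$.

\begin{lemma}\label{l:rays}
Given $C$ and a point $\zeta\in B_6\times\R^d$, only $O(D^{2d})$ points of $\cI_j$ have rays passing within $CD\sqrt h$ of $\zeta$.
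\end{lemma}

\begin{proof}
Let $z$ be such a point, and let $y(t)$ be the position of $\varphi^t\zeta$. The flow is Lipschitz for bounded times. Hence $|y(t_0)|\le7/4$ for some $|t_0|\le2T$, and $z$ is within $O(D\sqrt h)$ of some $\varphi^t\zeta$ with $|t|\le T$ and $|y(t)|=2+O(D\sqrt h)$. By convexity, the slope of $|y|^2$ at any such $t$ is bounded away from zero. These times therefore lie in two intervals of length $O(D\sqrt h)$. So $z$ lies in one of two balls of radius $O(D\sqrt h)$ that depend only on $\zeta$.
\end{proof}

\subsubsection*{Step 2: The beams}

Take $\theta\in C_c^\infty([0,2T))$ equal to one on $[0,T]$, and set
\[
G_j:=\frac ih\int_0^\infty\theta(t)e^{-itP_j/h}\,dt,\qquad\Theta_j:=\int_0^\infty\theta'(t)e^{-itP_j/h}\,dt .
\]
Both are $O(h^{-1})$ on every $H^s_h$, and $G_jP_j=P_jG_j=1+\Theta_j$. Let $g$ be a packet at $z$, with $|y_z|\le3$ and $|p(z)|\le D\sqrt h$. Integrating Lemma \ref{l:packets}(iv) in $t$ shows that $\Theta_jg$ is negligible in $H^s_h(B_5)$, and that
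\begin{equation}\label{e:beam}
G_jg=\sum_{z'}a_{z'}g_{z'}+O(k^{-\infty})_{H^s_h},\qquad|a_{z'}|\lesssim h^{-1/2}.
\end{equation}
The sum runs over $\lessapprox h^{-1/2}$ lattice points within $D\sqrt h$ of the ray through $z$. The same holds for $G_j^*g$. By Lemma \ref{l:packets}(i) and (ii), for every packet $g'$,
\begin{equation}\label{e:beamsize}
\|G_jg\|_{H^1_h}\lessapprox h^{-3/4},\qquad|\ip{G_jg}{g'}|\lesssim h^{-1/2}.
\end{equation}

In the exterior cell, the kernel of $\cR_0-G_0$ is the oscillatory integral
\[
\frac ih\int_T^\infty(1-\theta(t))(4\pi iht)^{-d/2}\exp\Big(\frac ih\Big(\frac{|y-y'|^2}{4t}+t\Big)\Big)dt .
\]
On $B_5\times B_5$ the $t$-derivative of the phase is at least $3/4$. The kernel is therefore negligible there, with all its derivatives.

Let $\widetilde\chi_j$ be a real cutoff that changes between $0$ and $1$ in the shell $||y|-2|\le\sqrt h$, with $\partial^\alpha\widetilde\chi_j=O(h^{-|\alpha|/2})$. It equals one on the inner side if $j\ge1$, and on the outer side if $j=0$. For a \emph{beam index} $\mu=(j,z)$, with $z\in\cI_j$, define
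\[
e_\mu:=h^{-1/4}[P_j,\widetilde\chi_j]^*g_z,\qquad
\phi_\mu:=\begin{cases}h^{1/4}\chi_jG_jg_z,&j\ge1,\\ h^{1/4}\chi_0\cR_0g_z,&j=0.\end{cases}
\]
By Lemma \ref{l:packets}(ii), $e_\mu$ is $h^{1/4}$ times a packet at $z$, and it is supported in $\Sigma_j$. Since $\chi_jg_z=0$, the function $P\phi_\mu$ is supported in $U_j$, and
\begin{equation}\label{e:res}
P\phi_\mu=h^{1/4}[P_j,\chi_j]G_jg_z+O(k^{-\infty}),\qquad\|P\phi_\mu\|\lessapprox h^{1/4}\cdot h\cdot h^{-3/4}=h^{1/2}.
\end{equation}

\subsubsection*{Step 3: The beams reproduce the solution}

\begin{lemma}\label{l:rep}
In $H^2_h(B_5)$, we have $\chi_ju_l=\sum_{z\in\cI_j}\ip{u_l}{e_{(j,z)}}\phi_{(j,z)}+O(k^{-\infty})$.
\end{lemma}

\begin{proof}
Write $u=u_l$, and expand $[P_j,\widetilde\chi_j]u=\sum_zb_zg_z$, where $b_z=\ip u{[P_j,\widetilde\chi_j]^*g_z}$. Only packets meeting the shell occur. By Lemma \ref{l:packets}(iii), the terms with $|p(z)|>D\sqrt h$ have a negligible sum in every $H^s_h$.

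Let $j\ge1$. Then
\[
\chi_ju=\chi_jG_j[P_j,\widetilde\chi_j]u-\chi_j\Theta_j\widetilde\chi_ju .
\]
Expand $\widetilde\chi_ju$ in the frame. Again only the terms with $|p(z)|\le D\sqrt h$ matter, so the last term is negligible by Step 2. If the ray through $z$ misses $B_{5/4}$, then $\chi_jG_jg_z$ is negligible by \eqref{e:beam}. The remaining terms $b_z\chi_jG_jg_z$ are those claimed.

Let $j=0$. By \eqref{e:out}, $\chi_0u=\chi_0\cR_0[P_0,\widetilde\chi_0]u$. Also by \eqref{e:out}, outside $B_1$ we have $u=\cR_0f$ for a tempered $f$ supported in $\overline{B_1}$. Hence
\[
b_z=\ip f{G_0^*[P_0,\widetilde\chi_0]^*g_z}+O(k^{-\infty}).
\]
By \eqref{e:beam} for $G_0^*$, this is negligible when the ray through $z$ misses $B_{5/4}$. The remaining terms are those claimed.
\end{proof}

\subsection{The sparse matrix and its eigenvalues}\label{s:matrix}

Let $n$ be the total number of indices, near and beam. By \eqref{e:count}, $n\lessapprox k^\nu$. Define
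\[
\Phi\m c:=\sum_\mu\m c_\mu\phi_\mu,\qquad\cE v:=(\ip v{e_\mu})_\mu .
\]
By \eqref{e:repnear} and Lemma \ref{l:rep},
\begin{equation}\label{e:rep}
u_l-\Phi\cE u_l\quad\text{and}\quad P(u_l-\Phi\cE u_l)\quad\text{are negligible in }L^2(B_5).
\end{equation}
Bessel's inequality, applied to the near indices and to each cell separately, gives
\begin{equation}\label{e:E}
|\cE v|^2\lesssim\|v\|^2_{L^2(\rho\le4\hbar D^4)}+\sum_jh_j^{1/2}\|v\|^2_{L^2(\Sigma_j)}\lessapprox\|wv\|^2 .
\end{equation}

Let $\m K_{\mu\mu'}:=\ip{WP\phi_{\mu'}}{P\phi_\mu}$ and $\m T_{\mu\mu'}:=\ip{\phi_{\mu'}}{e_\mu}$, and put $\m H:=\m K+(\m I-\m T)^*(\m I-\m T)$. Then
\begin{equation}\label{e:H}
\ip{\m H\m c}{\m c}=\|W^{1/2}P\Phi\m c\|^2+|\m c-\cE\Phi\m c|^2 .
\end{equation}
The first term is a weighted residual. The second prevents linear dependence among the $\phi_\mu$ from creating small eigenvalues.

\begin{lemma}[Sparsity]\label{l:sparse}
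The entries of $\m K$ and $\m T$ are $\lessapprox1$. In each row and column, all but $\lessapprox1$ of them are negligible. In particular $\|\m H\|\lessapprox1$.
\end{lemma}

\begin{proof}
First take beam indices $\mu,\mu'$ from cells $j,i$ whose patches meet; otherwise the entries vanish. Then $h:=h_j\asymp h_i$, and $hW$ has bounded $y$-derivatives of all orders on these patches. By \eqref{e:res} and \eqref{e:beamsize},
\[
|\m K_{\mu\mu'}|\lessapprox h^{-1}h^{1/2}h^{1/2}=1,\qquad|\m T_{\mu\mu'}|\lesssim h^{1/4}h^{-1/2}h^{1/4}=1 .
\]
Call $\mu$ and $\mu'$ \emph{adjacent} if some phase-space point over $U_i\cap U_j$ lies within $CD\sqrt h$ of both rays. A packet for one cell is also a packet for the other, at the same physical position and momentum. By \eqref{e:beam} and Lemma \ref{l:packets}(i) and (ii), for $C$ large the entries of non-adjacent pairs are negligible.

To count adjacent pairs, fix $\mu$ and $i$. Cut the part of the ray of $\mu$ over $|y|\le6$ into $O(1)$ arcs. Take them so short that every arc passing near $U_i\cap U_j$ stays where $P_i=P_j=P$, and within $B_6$ in the coordinates of cell $i$. Such an arc is also part of a ray of cell $i$. Any ray of cell $i$ that comes within $O(D\sqrt h)$ of the arc thus comes within $O(D\sqrt h)$ of its midpoint. By Lemma \ref{l:rays}, $\lessapprox1$ indices are adjacent to $\mu$.

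For a near index, $\phi_\mu$, $P\phi_\mu$ and $e_\mu$ are bounded in $L^2$. They are supported in a ball of radius $C\hbar D$ on which $\rho\lesssim\hbar D^4$ and $W\lessapprox1$. This ball meets $\lessapprox1$ similar balls and $O(1)$ patches. Each of these patches has $h_j^{-1}\lessapprox1$, so it carries $\lessapprox1$ beams and meets $\lessapprox1$ such balls. This proves the claim for entries with a near index. The bound on $\|\m H\|$ follows from Schur's test.
\end{proof}

\begin{lemma}[Eigenvalues]\label{l:eig}
The eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $\m H$ are positive, and $\lambda_i^{-1/2}\lessapprox k^{\nu+\sigma}/i$.
\end{lemma}

\begin{proof}
Let $v:=\Phi\m c$. Then $Pv$ is supported in $B_5$, and $v=\cR Pv$ by \eqref{e:out}. Put $g:=w^{-1}Pv$. By \eqref{e:wW} and \eqref{e:H}, $\|g\|^2\lessapprox\ip{\m H\m c}{\m c}$. By \eqref{e:E},
\[
|\m c|\le|\m c-\cE v|+|\cE v|\lessapprox\ip{\m H\m c}{\m c}^{1/2}+\|w\cR w\,g\| .
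\]
The function $g$ depends linearly on $\m c$. Hence, on a subspace of codimension at most $i-1$,
\[
|\m c|\lessapprox\big(1+s_i(w\cR w)\big)\ip{\m H\m c}{\m c}^{1/2}.
\]
The claim follows from the min-max principle, \eqref{e:sv}, and $i\le n\lessapprox k^\nu$.
\end{proof}

We can now prove \eqref{e:dec}. Define
\[
\m Q_{il}:=\ip{Qf_l}{f_i},\qquad\m U_{i\mu}:=\ip{\phi_\mu}{\Psi f_i},\qquad\m V_{\mu l}:=\ip{\Psi f_l}{P\phi_\mu}.
\]
Only near indices contribute to $\m U$ and $\m V$. Since $(f_i)$ is local and $Q,\Psi$ have short range, all three matrices have $\lessapprox1$ nonzero entries in each row and column, and these entries are bounded.

We have $Pu_l=\Psi f_l$, and $W=1$ on its support. By \eqref{e:rep}, $\m H\cE u_l$ therefore differs negligibly from the $l$th column of $\m V$. By Lemma \ref{l:eig}, $\|\m H^{-1}\|$ is tempered, so $\cE u_l$ differs negligibly from the $l$th column of $\m H^{-1}\m V$. Inserting this and \eqref{e:rep} in \eqref{e:split} gives \eqref{e:dec}.

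\subsection{Assembly and the operation count}\label{s:assembly}

The near-field elements are the nonzero entries of $\m Q,\m U,\m V$, and those of $\m K,\m T$ with at least one near index. There are $\lessapprox k^\nu$ of them. By finite speed of propagation, each is determined by the data in a ball of radius $C\hbar D^4$.

We now compute the remaining entries of $\m K$ and $\m T$ to accuracy $k^{-M'}$, for any fixed $M'$. The cells are found by dyadic subdivision, and the rays by Euler's method with step $h$.

Consider an inner product of two explicitly given packets at distance $O(D\sqrt h)$. After rescaling, it is the integral of a smooth compactly supported function whose derivatives of order $N$ are $O(D^N)$. The trapezoidal rule with step $D^{-2}$ evaluates it with negligible error in $\lessapprox1$ operations.

To compute a beam, write
\[
G_jg_z=i\sum_{0\le m\le2T/h}\Big(\int_0^1\theta(hm+hs)e^{-isP_j}\,ds\Big)e^{-imP_j}g_z .
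\]
By Lemma \ref{l:packets}(iv), $e^{-imP_j}g_z$ is represented by the $\lessapprox1$ frame coefficients with $|z'-\varphi^{mh}z|\le D\sqrt h$. For these $z'$ we have $|p(z')|\lesssim D^{-1}$, and so $\|P_j^Ng_{z'}\|\le C_ND^{-N}$. On such packets, $e^{-iP_j}$ and the operator in brackets can be replaced, to any algebraic accuracy, by Taylor polynomials in $P_j$ of bounded degree. Each time step thus needs $\lessapprox1$ inner products of packets. The errors of successive steps only add, because $e^{-iP_j}$ is unitary and the frame is Parseval. The coefficients in \eqref{e:beam} therefore cost $\lessapprox h^{-1}$ operations per beam.

Each beam consists of $\lessapprox h^{-1/2}$ packets, and by Lemma \ref{l:rays} each packet over $B_6$ occurs in $\lessapprox1$ beams of its cell. Summing over pairs of nearby packets gives all the significant beam entries of $\m K$ and $\m T$. The total cost of assembly is
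\[
\lessapprox\sum_jh_j^{1-d}\,h_j^{-1}\lesssim k^d\le k^{2\nu}.
\]

We obtain a Hermitian approximation of $\m H$ that can be applied in $S\lessapprox k^\nu$ operations. For $M'$ large it satisfies Lemma \ref{l:eig}, and its inverse approximates $\m H^{-1}$ to any required algebraic accuracy. After division by a bound for its norm, Theorem \ref{t:A} applies with $\Lambda\lessapprox k^{\nu+\sigma}$. The inverse is thus found in $\lessapprox k^{2\nu+\sigma}$ operations. Forming the right-hand side of \eqref{e:dec} takes $\lessapprox k^{2\nu}$ more. Choosing $\varepsilon$ small in terms of $\delta$ and $d$ completes the proof. \qed

\section{Proofs of Theorems \ref{t:B1} and \ref{t:C} (the scattering matrix and the $hp$-FEM)}\label{s:rest}

\subsection{Proof of Theorem \ref{t:B1}}

Take axis-parallel cubes $\mathcal Q_1\Subset\mathcal Q_2$ with the scatterer in their interiors, and add their boundaries to $\Gamma$. For $m=1,2$, let $\chi_m$ equal one on $\mathcal Q_m$ and vanish at distance greater than $k^{-1}$ from it, with $\partial^\alpha\chi_m=O(k^{|\alpha|})$. Write $E_a:=e^{ikx\cdot a}$.

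The total field is $(1-\chi_1)E_a+v$, where $v:=\cR[P,\chi_1]E_a$. By \eqref{e:out}, $(1-\chi_2)v=-\cR_0[P,\chi_2]v$. The asymptotics of the free Green's function now give
\[
u_\infty(a',a)=c_d\,k^{(d+1)/2}\,\big\langle\cR[P,\chi_1]E_a,\,[P,\chi_2]E_{a'}\big\rangle ,
\]
where $c_d$ depends only on $d$.

Let $\widehat\kappa\in C_c^\infty(B_2)$ be a Gevrey function equal to one on $B_1$, chosen so that $\kappa$ and its derivatives are $O(e^{-|x|^{1/2}})$. Poisson summation gives
\[
E_a(x)=\sum_{n\in\mathbb Z^d}e^{in\cdot a}\kappa(kx-n).
\]
Let $\kappa_*$ be a smooth truncation of $\kappa$ at radius $\log^3k$; replacing $\kappa$ by $\kappa_*$ makes a negligible error. The nonzero functions $[P,\chi_m]\kappa_*(k\,\cdot-n)$ form a $b$-local family for some $b$. Up to a negligible error, the required matrix is
\[
c_d\,k^{(d+1)/2}\,\m F_2^*\,\m G_{21}\,\m F_1,\qquad(\m F_m)_{nl}:=e^{in\cdot a_l},
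\]
where $\m G_{21}$ is a block of the Green matrix of this family. Compute that block by Theorem \ref{t:B} with $\sigma=0$.

The points $n$ that occur have $|n|\lesssim k$ and lie on $O(\log^3k)$ axis-parallel hyperplanes. On each hyperplane, multiplication by $\m F_m^*$ or $\m F_m^{\mathsf T}$ is a $(d-1)$-dimensional nonuniform Fourier transform. To any algebraic accuracy, this costs $k^{d-1}$ operations up to logarithms \cite{DR}. Applying these transforms to the columns and then the rows of $\m G_{21}$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{t:C}}

Apply Corollary \ref{c:most} with $w_K=1_{B_R}$, $\nu=d$ and $\sigma=0$. Let $\mathcal S:\cV_R^*\to\cV_R$ be the solution operator of the form $a$. On $L^2$ data it equals $1_{B_R}\cR1_{B_R}$. By \cite[Lemma 3.3]{MS10}, $a$ is uniformly continuous and $a+2\ip\cdot\cdot$ is uniformly coercive. The solution operator $\mathcal S_+$ of the latter form is therefore uniformly bounded, and
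\[
\mathcal S=\mathcal S_++2\mathcal S_+\mathcal S_++4\mathcal S_+\big(1_{B_R}\cR1_{B_R}\big)\mathcal S_+ .
\]
By \eqref{e:sv}, $s_i(\mathcal S)\lesssim1+k^d(\log^4k)/i$.

Quasioptimality means that the Galerkin projection is uniformly bounded on $\cV_R$. The map $\m A^{-1}$ is a composition of four maps. It turns a vector into a functional on the Galerkin space, extended by zero on the orthogonal complement; applies $\mathcal S$; applies the Galerkin projection; and takes coefficients. By the hypothesis on the Gram matrix, the first and last maps have norm $k^{o(1)}$, as does $\m A$. Hence
\[
\|\m A\|\,s_i(\m A^{-1})\le k^{o(1)}\,n/i\qquad(1\le i\le n).
\]
After rescaling $\m A$, Theorem \ref{t:A} applies with $\Lambda=n^{1+o(1)}$. \qed

\end{document}
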